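\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Fully Frustrated Bose Hubbard Ladder at Strong Coupling:
Exact Excitons and a Chiral Mott Insulator at Arbitrarily Large Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral Mott insulator (CMI) of the Bose-Hubbard ladder with half a flux quantum per plaquette was discovered numerically, in a narrow interval of the repulsion $U$ at one boson per site. We study the same Hamiltonian at one boson per rung. At $U=\infty$ we solve for the exciton exactly and prove that a rung product state is the ground state down to $t_\perp/t=2/z=1.5926$, where $zJ_1(z)=J_0(z)$. We also prove that the transition at this point is continuous and that the charge gap there is at least $0.3t$. A controlled expansion about this point shows that finite $U$ creates excitons in pairs and produces a CMI which has no upper critical repulsion. We obtain its Ising boundary, $t_\perp/t=1.5926+2.2256\,t/U+\dots$, and the asymptotic forms of its loop current and neutral gap.
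\end{abstract}

\maketitle

Repulsive bosons with frustrated hopping can form an insulator that carries spontaneous loop currents. Dhar {\it et al.}\ \cite{dhar} found this chiral Mott insulator (CMI) in the fully frustrated Bose-Hubbard (FFBH) ladder, using the density matrix renormalization group (DMRG). At one boson per site and equal hoppings it occupies the interval $3.98<U/t<4.08$. They proposed that it is a condensate of excitons, formed before the charge gap closes.

The CMI has since been examined by bosonization \cite{tokuno}, on triangular lattices \cite{zaletel}, and by a perturbative analysis of the exciton combined with DMRG \cite{romen}. It is also obtained when one adds a rung interaction \cite{petrescu} or divides the lattice into weakly coupled plaquettes \cite{diliberto}. For the uniform ladder with on-site repulsion, however, it has been reported only at intermediate coupling. At quarter filling an insulator with the same currents gives way to a density wave at $U\gtrsim30t$ \cite{greschner}. At one boson per rung, DMRG for hard-core bosons finds a Mott state with a gapless neutral mode, absent for $t_\perp\gtrsim1.7t$ \cite{piraud,didio}, and no current order was seen for $U\gg t$ \cite{piraud}.

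Here we show analytically that the uniform FFBH ladder has a CMI at {\it arbitrarily large} finite $U$. We work at one boson per rung. Let $z=1.25578$ be the smallest positive root of $zJ_1(z)=J_0(z)$, where $J_r$ are Bessel functions, and define
\begin{equation}
h_c=\frac2z=1.59263,\quad \nu=2(1+z^2)J_0^2(z)=2.13057 .
\label{const}
\end{equation}
Our key result is that, near the point $t_\perp/t=h_c$, $t/U=0$, the ground state is a CMI for all $t/U>0$ and $t_\perp/t<h_I$, where
\begin{equation}
h_I=h_c+\Big(\frac4\nu-1\Big)h_c^2\,\frac tU+O\Big(\frac{t^2}{U^2}\Big).
\label{ising}
\end{equation}
At $h_I$ there is an Ising transition into an ordinary Mott insulator (MI).

The argument has two parts. The properties of the point $t_\perp/t=h_c$, $U=\infty$ are established by an exact solution and a rigorous theorem. The phase at finite $U$ is then derived by an expansion in $t/U$ and in the exciton density. This expansion is controlled in the usual sense of dilute gas theory, but we do not give a mathematical proof of its convergence.

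{\it Fully frustrated ladder at strong coupling. ---}
The Hamiltonian of Ref.~\cite{dhar} is
\begin{eqnarray}
H&=&-\sum_x\big(t\,a^\dagger_xa_{x+1}-t\,b^\dagger_xb_{x+1}
+t_\perp a^\dagger_xb_x+{\rm h.c.}\big)\nonumber\\
&&+\frac U2\sum_x(n_{a,x}^2+n_{b,x}^2).
\label{ham}
\end{eqnarray}
We set $t=1$ and write $h=t_\perp$. For $U=\infty$ a rung has four states. For even $x$ we choose
\begin{eqnarray}
&&|C\rangle=\frac{a^\dagger+b^\dagger}{\sqrt2}|0\rangle,\qquad
|D\rangle=i\,\frac{a^\dagger-b^\dagger}{\sqrt2}|0\rangle,\nonumber\\
&&|+\rangle=a^\dagger b^\dagger|0\rangle,\qquad |-\rangle=|0\rangle .
\label{basis}
\end{eqnarray}
For odd $x$ we move the factor $i$ from $|D\rangle$ to $|C\rangle$ and reverse the sign of $|+\rangle$. A basis state of the ladder is then a word in four letters. The letters $\pm$ carry charge $q_x=\pm1$, and $C,D$ are neutral. The rung current becomes
\begin{equation}
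j_x=i(a_x^\dagger b_x-b_x^\dagger a_x)
=(-1)^x\big(|D\rangle\langle C|+|C\rangle\langle D|\big)_x .
\label{current}
\end{equation}

Up to a constant and a chemical potential, Eq.~(\ref{ham}) reduces to
\begin{equation}
H_0=h\sum_xe_x-T_R-T_L ,
\label{h0}
\end{equation}
with $e_x=0,1,2$ for $C,\pm,D$. The operators $T_R$ and $T_L$ perform the following moves on adjacent rungs, each with amplitude one:
\begin{eqnarray}
T_R:&&(\pm,C)\leftrightarrow(D,\pm),\quad (D,C)\leftrightarrow(\pm,\mp),\nonumber\\
T_L:&&(C,\pm)\leftrightarrow(\pm,D),\quad (C,D)\leftrightarrow(\pm,\mp).
\label{moves}
\end{eqnarray}
All off-diagonal elements of $H_0$ are therefore nonpositive. The two legs interfere destructively on $(C,C)$ and $(D,D)$, so $|\Omega\rangle=|CC\cdots C\rangle$ is an eigenstate of zero energy. The moves also conserve
\begin{equation}
{\cal N}=\frac12\sum_x\Big[1-(1-e_x)\prod_{y<x}(-1)^{q_y}\Big],
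\end{equation}
which we call the exciton number. Both $|\Omega\rangle$ and this conservation law are known from work on quantum scars \cite{dong}. Our concern is their consequences for the ground state.

{\it Exact picture of the exciton. ---}
A neutral state with ${\cal N}=1$ has a $+$ at $x$, a $-$ at $y$, and a string of $D$'s between them. We identify $x=y$ with a single $D$. By Eq.~(\ref{moves}), $x$ and $y$ hop independently. For a wavefunction $e^{ik(x+y)/2}f_{x-y}$ we thus have
\begin{equation}
-2\cos\frac k2\,(f_{r+1}+f_{r-1})+2h\max(|r|,1)f_r=\epsilon f_r .
\label{one}
\end{equation}
As in other lattice problems with linear confinement \cite{fogedby}, the decaying solutions are Bessel functions. The even ones are $f_r=J_{|r|-\eta}(z_k)$, where $\eta=\epsilon/2h$ and $z_k=(2/h)\cos(k/2)$. The equation at $r=0$ requires
\begin{equation}
z_kJ_{1-\eta}(z_k)=(1-\eta)J_{-\eta}(z_k).
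\end{equation}
At $h=h_c$ and $k=0$ this is solved by $\epsilon=0$, with
\begin{equation}
f_r=J_{|r|}(z),\qquad \sum_rf_r^2=1 .
\label{profile}
\end{equation}
Since $f_r>0$, this is the lowest level. The spectrum at fixed $k$ is discrete, so the other internal levels are gapped. Strings with equal charges at both ends obey Eq.~(\ref{one}) with a node at $r=0$, and are gapped as well. From now on $f_r$ denotes Eq.~(\ref{profile}).

The Hellmann-Feynman theorem gives $\partial_h\epsilon=2f_0^2+4\sum_{r\ge1}rf_r^2$. We use
\[
\sum_{r\ge1}rJ_r^2=\frac{z^2}2(J_0^2+J_1^2)-\frac z2J_0J_1 ,
\]
which holds because both sides vanish at $z=0$ and have derivative $z(J_0^2+J_1^2)/2$. With $J_0=zJ_1$ we find $\partial_h\epsilon=\nu$. Since $\epsilon$ is homogeneous of degree one in $h$ and $\cos(k/2)$, the band bottom is
\begin{equation}
\epsilon(k)\simeq\nu(h-h_c)+\tau k^2,\quad \tau=\frac{\nu h_c}8=0.424 .
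\label{band}
\end{equation}

We will also need the ratios $\rho_r=f_{r+1}/f_r$. They obey
\begin{equation}
\rho_0=h_c/2,\qquad \rho_{r+1}=(r+1)h_c-1/\rho_r ,
\label{rho}
\end{equation}
so $\rho_1=0.33685$. The alternating power series of $J_r$ gives $0<\rho_r\le(z/2)/(r+1-z^2/4)<\rho_1$ for $r\ge2$.

{\it Stability at the threshold. ---}
A soft exciton does not by itself imply a CMI. Charges could condense first, excitons could bind to each other, or a dense state could intervene through a first order transition. We now exclude these possibilities.

Call a maximal run of letters other than $C$ a {\it cluster}. Let $Q_K$ be the total charge of the cluster $K$, and let $N_{DD}$ count the clusters equal to $DD$.

{\bf Theorem.} {\it Consider an open ladder with $L$ rungs.

(i) For every $L$, and at all particle numbers,
\begin{equation}
H_0\ge(h-h_c)\sum_xe_x+0.15\sum_K|Q_K|+3N_{DD}.
\label{bound}
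\end{equation}
Thus for $h\ge h_c$, $|\Omega\rangle$ is a ground state and the charge gap is at least $0.3$.

(ii) For $h<h_c$ and large $L$, the ground state energy $E_0$ is negative. As $h\uparrow h_c$, $\limsup_L|E_0|/L=o(h_c-h)$, so the transition is continuous.}

{\it Proof of (i).} It suffices to take $h=h_c$. Write $H_0=H_R+H_L$, with $H_{R,L}=(h/2)\sum_xe_x-T_{R,L}$. We bound $H_R$ by a weighted Cauchy-Schwarz inequality, as in the Schur test.

Read from left to right, a $T_R$ move $w\to w'$ lets a cluster $K$ absorb the $C$ on its right and grow into a word $K'$. For some word $P$, either $K=P\pm$ and $K'=PD\pm$, or $K=PD$ and $K'=P{\pm}{\mp}$. In $w'$, the word $K'$ is a prefix of a cluster. Conversely, each prefix of a cluster that ends in $D\pm$ or ${\pm}{\mp}$ arises from exactly one such move. Give each such word a weight $u(K')>0$ and use
\[
2|\psi(w)\psi(w')|\le u|\psi(w)|^2+|\psi(w')|^2/u .
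\]
This bounds $H_R$ from below by a diagonal operator,
\begin{equation}
H_R\ge\sum_K\Big[p(K)+S(K)-\sum_{K\to K'}u(K')\Big],
\label{schur}
\end{equation}
where $p$ is arbitrary and
\begin{equation}
S(K)=\frac h2\sum_{x\in K}e_x-p(K)-\sum_{K'\preceq K}\frac1{u(K')} .
\end{equation}
The last sum runs over the prefixes of $K$ that carry a weight, including $K$ itself.

To choose $p$, group the charges of $K$ into consecutive pairs, starting from the left. Let $m=0.075$. We add $2m$ to $p(K)$ for each pair of equal sign, $m$ if a charge is left over, and $h$ if $K$ begins with $DD$. Then $p(K)\ge m|Q_K|$ and $p(DD)=h$. Suppose the weights satisfy
\begin{equation}
\sum_{K\to K'}u(K')\le S(K)\quad\mbox{for all }K.
\label{need}
\end{equation}
Then $H_R\ge\sum_Kp(K)$. Adding the mirror image of this bound for $H_L$ gives Eq.~(\ref{bound}).

We construct the weights by induction on the length of the word. To each $C$-free word $P$ attach the triple
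\[
v(P)=(d,s_1,s_2)=\big(S(PD),S(P\sigma_1),S(P\sigma_2)\big).
\]
Here $\sigma_1$ is the last charge in $P$, taken as $+$ if there is none, and $\sigma_2$ is its opposite. Set $u(PD\sigma_i)=s_i$, and write $u_i$ for the weight of $P\sigma_i\bar\sigma_i$, where $\bar\sigma=-\sigma$. Then Eq.~(\ref{need}) holds provided all triples stay positive and $u_1+u_2\le d$.

Call $P$ even or odd according to its number of charges. Let $\beta=h/2-m=0.72132$, and let $\beta_P=\beta$ for even $P$ and $\beta_P=h-\beta$ for odd $P$. The definition of $S$ gives
\begin{eqnarray}
v(PD)&=&\Big(d+h,\ d+\beta-\frac1{s_1},\ d+\beta_P-\frac1{s_2}\Big),\nonumber\\
v(P\sigma_i)&=&\Big(s_i+h,\ s_i+\beta,\ s_i+\beta_{P\sigma_i}-\frac1{u_i}\Big).
\label{rec}
\end{eqnarray}
The only exception is $v(D)$, whose first entry is smaller by $h$ because of $p(DD)$. Define
\begin{eqnarray*}
A_\theta&=&(h+\theta\rho_1,\ \beta+\theta\rho_1,\ \beta-\theta/4),\quad0\le\theta\le1,\\
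B_r&=&(\beta+rh,\ 2\beta,\ \rho_r),\quad r\ge1,\\
Y&=&(2.06,\ 1.19,\ 0.57).
\end{eqnarray*}
Numerically, $A_1=(1.929,1.058,0.471)$ and $B_1=(2.314,1.443,0.337)$. We call an even word {\it good} if its triple is entrywise at least some $A_\theta$. We call an odd word good if its triple is at least a convex combination of $Y$ and the $B_r$. The empty word has triple $A_0$.

We claim that for every good word, $u_1$ and $u_2$ can be chosen so that all three extensions are good. The maps (\ref{rec}) are increasing in $v$ and jointly concave in $(v,u_1,u_2)$, and the constraint $u_1+u_2\le d$ is linear. It is therefore enough to check four cases, in which computed entries are rounded down.

(a) $v=A_0$. Appending $D$ gives $(2h,0.92,0.92)\ge A_0$. This remains true if the first entry is lowered by $h$, which covers the exception. With $u_1=u_2=h/2$, either charge gives exactly $B_1$, by Eq.~(\ref{rho}).

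(b) $v=A_1$. Appending $D$ gives $(3.52,1.70,0.52)\ge A_1$. Take $u_1=1/h$ and $u_2=1.3$, whose sum is below $1.928$. Then $\sigma_1$ gives $B_1+(\rho_1,\rho_1,0)$, and $\sigma_2$ gives $(2.063,1.192,0.573)\ge Y$.

(c) $v=Y$. Appending $D$ gives $(3.65,1.94,1.17)\ge B_1$. With $u_1=0.7$ and $u_2=1.36$, the two charges give $(2.78,1.91,0.48)$ and $(2.16,1.29,0.55)$. Both exceed $A_1$.

(d) $v=B_r$. Appending $D$ gives at least $B_{r+1}$, by Eq.~(\ref{rho}) and $h>1/(2\beta)$. Take $u_1=0.6$ and $u_2=rh+\beta-0.6$. Then $\sigma_1$ gives $(3.03,2.16,0.49)\ge A_1$. The charge $\sigma_2$ gives $(h+\rho_r,\beta+\rho_r,\beta+\rho_r-1/u_2)$. This is at least $A_\theta$ with $\theta=\rho_r/\rho_1$, provided
\[
\frac1{u_2\rho_r}\le1+\frac1{4\rho_1}=1.742\ldots
\]
For $r=1$ the left side is $1.732\ldots$. For $r\ge2$ it is below $3/2$, since $u_2>rh$ and $1/\rho_r<(r+1)h$.

Hence every word is good, and (i) follows. $\square$

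{\it Proof of (ii).} For $h<h_c$, a broad wave packet with the profile (\ref{profile}) has negative energy, so $E_0<0$. Choose a ground state $\psi$ with nonnegative amplitudes. Call a finite word {\it rare} if its mean number of occurrences per rung in $\psi$ tends to zero when $L\to\infty$ and then $h\uparrow h_c$. By Eq.~(\ref{bound}) and $E_0\le0$, the word $CDDC$ is rare, and so is $CKC$ for each cluster $K$ with $Q_K\ne0$.

Rareness is preserved by moves. To see this, let $w$ and $w'$ differ by one move, and let $\Pi$ project on $w'$ at a given position. Then
\begin{eqnarray*}
{\rm Prob}(w)&\le&\|\Pi H_0(1-\Pi)\psi\|^2\le\|[H_0,\Pi]\psi\|^2\\
&=&\langle\Pi\psi|[H_0,[H_0,\Pi]]\psi\rangle\le c\,{\rm Prob}(w')^{1/2},
\end{eqnarray*}
with $c$ independent of $L$. The first step holds because all contributing terms have the same sign. Averaging over positions proves the assertion.

Now take a word that begins and ends with $C$, and apply moves that create a $C$ for as long as possible. Each remaining cluster repeats a single letter. If one of these clusters is charged, the word is rare. Otherwise only $C$'s and $D$'s remain, and Eq.~(\ref{moves}) lets us permute them freely. With two or more $D$'s we can form $CDDC$, and the word is again rare. Hence the original word is rare unless it is the vacuum or a one-exciton word.

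In a window of $\ell$ rungs there are therefore, apart from rare events, at most four bonds joining a $C$ to a different letter. Since $\ell$ is arbitrary, the density $n_b$ of such bonds tends to zero. Every move involves such a bond, so $\langle T_R+T_L\rangle/L=O(\sqrt{n_b})$ by the Cauchy-Schwarz inequality. Then $E_0\le0$ implies $\sum_x\langle e_x\rangle/L\to0$. Finally, Eq.~(\ref{bound}) gives $|E_0|\le(h_c-h)\sum_x\langle e_x\rangle$. $\square$

{\it Exciton pairing at finite repulsion. ---}
We first consider two excitons at $h=h_c$, $U=\infty$ and zero total momentum. At zero energy only the channel with both excitons in the state (\ref{profile}) is open. The zero energy scattering solution $\Phi$ thus approaches $(c_1X+c_0)f_rf_{r'}$ when the distance $X$ between their centers is large. Moreover $\Phi$ is strictly positive. Indeed it is a limit of nodeless two-exciton ground states in large boxes, and by the sign of the moves a zero of $\Phi$ would spread to all configurations.

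If $c_1$ vanished, we could cut $\Phi$ off smoothly at $X\sim R$. The expectation of $H_0$ per unit length would then be $O(1/R)$, while Eq.~(\ref{bound}) bounds it below by $3\Phi(DD)^2$. So $c_1>0$, and we may normalize
\begin{equation}
\Phi\to(X-X_0)f_rf_{r'},
\label{phi}
\end{equation}
with a finite scattering length $X_0$. Slow excitons are therefore impenetrable.

We next include virtual double occupancy. Let $i,j,l$ label sites, $t_{ij}$ be the hopping matrix, and $\alpha_i$ be hard-core boson operators. Second order perturbation theory adds to $H_0$ the term
\begin{equation}
H_1=-\frac2U\sum_{i,j,l}t_{ij}t_{il}\,n_i\,\alpha_l^\dagger\alpha_j .
\end{equation}
The particle-hole transformation $\alpha_i\leftrightarrow\alpha_i^\dagger$ is a symmetry of $H_0$. The states $\Omega$ and $\Phi$ are even under it, and the exciton is odd. Only the even part of $H_1$ therefore enters the two matrix elements that we need. For $j\ne l$, taking the even part replaces $n_i$ by $1/2$, after which the two paths across a plaquette cancel. Up to a constant,
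\begin{eqnarray}
-UH_1^{\rm even}&=&2\sum_x\big(q_xq_{x+1}+M_xM_{x+1}+h^2q_x^2\big)\nonumber\\
&&+\sum_x\big(a^\dagger_xa_{x+2}+b^\dagger_xb_{x+2}+{\rm h.c.}\big),
\label{h1}
\end{eqnarray}
where $M=n_a-n_b$. In the basis (\ref{basis}), $M_xM_{x+1}$ has matrix element $+1$ for $CC\leftrightarrow DD$ and $-1$ for $CD\leftrightarrow DC$. All nonzero elements of the second line equal $+1$.

In the $k=0$ exciton, the three terms of the first line contribute $-4f_1^2$, $-4f_0^2$ and $4h_c^2(1-f_0^2)$. Within the one-exciton sector, the second line acts by $(C,D,C)\leftrightarrow(\pm,D,\mp)$ and $(C,\pm,\mp)\leftrightarrow(\mp,\pm,C)$. These contribute $4f_0f_2$ and $4f_1^2$. Using $f_2=(h_c^2/2-1)f_0$, the total is $h_c^2(4-\nu)$. To first order, the band bottom moves to
\begin{equation}
\epsilon_0=\nu(h-h_c)-h_c^2(4-\nu)/U .
\label{eps0}
\end{equation}

The essential effect of $H_1$ is that it violates the conservation of ${\cal N}$. Acting on $|\Omega\rangle$, Eq.~(\ref{h1}) creates the two-exciton words $(D,D)$ and $(\pm,C,\mp)$, with amplitudes $-2/U$ and $-1/U$. The overlap with $\Phi$, per rung, is $-\gamma$, where
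\begin{equation}
\gamma=\frac2U\big[\Phi(D,D)+\Phi(+,C,-)\big]>0 .
\label{gamma}
\end{equation}
The bracket is a pure number. We have not evaluated it, but the positivity of $\Phi$ guarantees that it does not vanish.

{\it Effective XY chain. ---}
By the theorem, the excitons form no bound complexes below the threshold, and their density vanishes as the threshold is approached. The low energy system is thus a dilute gas. One-dimensional bosons with a quadratic band minimum and a finite scattering length become free fermions in the dilute limit. The leading interaction has two gradients, and is of relative order $k$ at momentum scale $k$ \cite{sachdev}.

Excitons cannot be created singly, since they are odd under the exact symmetry $a_x\leftrightarrow(-1)^xb_x$ of Eq.~(\ref{ham}). The only relevant perturbations are then the energy shift and pair creation. Representing an exciton by a flipped spin, we obtain
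\begin{eqnarray}
H_{\rm eff}&=&\sum_x\big[(\epsilon_0+2\tau)\,\sigma^+_x\sigma^-_x\nonumber\\
&&-(\tau\sigma^+_x\sigma^-_{x+1}+\gamma\sigma^+_x\sigma^+_{x+1}+{\rm h.c.})\big].
\label{xy}
\end{eqnarray}
The coefficients are fixed by matching. The dispersion agrees with Eqs.~(\ref{band}) and (\ref{eps0}). The zero energy two-body solution of the spin chain is $\Phi=X$, so its pair amplitude agrees with Eqs.~(\ref{phi}) and (\ref{gamma}). By Eq.~(\ref{current}), the current creates an exciton with amplitude $f_0$, so that $j_x\simeq(-1)^xJ_0(z)\sigma^x_x$.

Equation (\ref{xy}) is the anisotropic XY chain in a transverse field, with anisotropy $g=\gamma/\tau$ and reduced field $\lambda=1+\epsilon_0/2\tau$. It is disordered for $\lambda>1$. For $|\lambda|<1$ and $g>0$ it has two gapped ground states, and $\langle\sigma^x_x\sigma^x_y\rangle\to2[g^2(1-\lambda^2)]^{1/4}/(1+g)$ at large distance \cite{barouch}. Its low-lying spectrum is
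\begin{equation}
E(k)=\sqrt{(\epsilon_0+\tau k^2)^2+4\gamma^2k^2}.
\end{equation}
The Ising transition lies at $\epsilon_0=0$, which gives Eq.~(\ref{ising}). For $\epsilon_0<0$, with $k_F=\sqrt{|\epsilon_0|/\tau}$, we find
\begin{equation}
\lim_{|x-y|\to\infty}(-1)^{x-y}\langle j_xj_y\rangle
\simeq2J_0^2(z)\sqrt{\frac{\gamma k_F}{\tau}} .
\label{order}
\end{equation}
The rung currents alternate, and current conservation closes them into staggered loops.

Charged excitations lie at a much higher energy. At the threshold, Eq.~(\ref{bound}) assigns at least $0.15t$ to each unit of unbound charge, however many excitons are present. The correction to this cost is the energy shift of a defect in the dilute gas, which vanishes with $k_F$ and $1/U$. The state with $\epsilon_0<0$ thus has a charge gap, a neutral gap and broken time reversal symmetry. It is the CMI. At $h=h_c$, for example, $k_F\simeq3.34\,U^{-1/2}$ and the neutral gap is $2\gamma k_F\propto U^{-3/2}$.

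It remains to consider $U\to\infty$ at fixed small $h_c-h>0$. The residual interaction then generates powers of $k_F\ln U$, and Eq.~(\ref{order}) requires this product to be small. Bosonization sums these terms \cite{giamarchi}. At $U=\infty$ the excitons form a Luttinger liquid with phase field $\vartheta$, in which $(-1)^xj_x\propto\cos\vartheta$. The pairing term is proportional to $-\gamma\cos2\vartheta$ and has scaling dimension $\Delta=1+O(k_F)$. Umklapp terms have dimension of order $k_F^{-2}$ or larger and are irrelevant. Since $\Delta<2$, any $\gamma>0$ pins $\vartheta$ at $0$ or $\pi$, and
\begin{equation}
E_{\rm gap}\propto U^{-1/(2-\Delta)},\qquad
|\langle j_x\rangle|\propto U^{-\Delta/(8-4\Delta)} .
\end{equation}
The CMI therefore has no upper critical $U$. Its order disappears only at $U=\infty$, where ${\cal N}$ is conserved. This accounts for the gapless neutral mode seen in hard-core simulations \cite{piraud,didio}.

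{\it Discussion. ---}
The same derivation applies at any odd number $2n+1$ of bosons per rung. The site occupations $n$ and $n+1$ give $(n+1)H_0$, so $h_c$ is unchanged. Virtual hops between sites with occupations $(n+1,n+1)$, $(n,n)$ and $(n,n+1)$ have squared Bose factors $(n+1)(n+2)$, $n(n+1)$ and $n(n+2)$, and cost $U$, $U$ and $2U$. They multiply the first line of Eq.~(\ref{h1}) by $(n+1)^2-n(n+2)/4$ and the second by $(n+1)^2$. Both factors are positive, so again $\gamma>0$ and the CMI extends to arbitrarily large $U$.

These results give the exciton picture of Ref.~\cite{dhar} an explicit microscopic form. The conversion of a commensurate-incommensurate transition into an Ising transition by pair creation is familiar from the theory of dislocations \cite{bohr}, and has been discussed for flux ladders with an interleg interaction \cite{orignac}. Here the pairs come from the on-site repulsion alone, and the Ising variable is the loop current. Our expansion does not locate the boundary of the CMI at small $t_\perp$ or small $U$, and it does not address integer filling per site.

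Half-filled flux ladders of strongly interacting atoms have been realized in optical lattices \cite{impertro}, and ladders with opposite leg couplings have been built from superconducting qubits \cite{dong}. Our analysis suggests looking for the CMI in such systems at $t_\perp$ slightly below $1.6t$, where $U$ needs no fine tuning.

\begin{thebibliography}{99}
\bibitem{dhar} A. Dhar, M. Maji, T. Mishra, R. V. Pai, S. Mukerjee, and A. Paramekanti, arXiv:1109.5703; see also A. Dhar {\it et al.}, arXiv:1207.1725.
\bibitem{tokuno} A. Tokuno and A. Georges, New J. Phys. {\bf 16}, 073005 (2014).
\bibitem{zaletel} M. P. Zaletel, S. A. Parameswaran, A. R\"uegg, and E. Altman, arXiv:1308.3237.
\bibitem{romen} C. Romen and A. M. L\"auchli, arXiv:1711.01909.
\bibitem{petrescu} A. Petrescu and K. Le Hur, Phys. Rev. Lett. {\bf 111}, 150601 (2013).
\bibitem{diliberto} M. Di Liberto and N. Goldman, arXiv:2111.13572; M. Lanaro, L. Maffi, and M. Di Liberto, arXiv:2601.08925.
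\bibitem{greschner} S. Greschner {\it et al.}, Phys. Rev. A {\bf 94}, 063628 (2016).
\bibitem{piraud} M. Piraud {\it et al.}, Phys. Rev. B {\bf 91}, 140406(R) (2015).
\bibitem{didio} M. Di Dio {\it et al.}, Phys. Rev. B {\bf 92}, 060506(R) (2015).
\bibitem{dong} H. Dong {\it et al.}, arXiv:2312.10216. For related invariant subspaces see T. Iadecola and M. \v{Z}nidari\v{c}, Phys. Rev. Lett. {\bf 123}, 036403 (2019).
\bibitem{fogedby} H. C. Fogedby, J. Phys. C {\bf 11}, 2801 (1978).
\bibitem{sachdev} S. Sachdev, T. Senthil, and R. Shankar, Phys. Rev. B {\bf 50}, 258 (1994).
\bibitem{barouch} E. Barouch and B. M. McCoy, Phys. Rev. A {\bf 3}, 786 (1971).
\bibitem{giamarchi} T. Giamarchi, {\it Quantum Physics in One Dimension} (Oxford University Press, 2004).
\bibitem{bohr} T. Bohr, Phys. Rev. B {\bf 25}, 6981 (1982).
\bibitem{orignac} E. Orignac, R. Citro, M. Di Dio, and S. De Palo, Phys. Rev. B {\bf 96}, 014518 (2017).
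\bibitem{impertro} A. Impertro {\it et al.}, arXiv:2412.09481.
\end{thebibliography}

\end{document}
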